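# A Solvable Model of Two-Phase Learning on Finite Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a network with matrix-valued embeddings, trained by gradient descent on the cross-entropy without weight decay, groks the multiplication table of every finite group. For a group of order $n$ it suffices to observe $n^{3/2+\epsilon}$ random entries. The width is polynomial in $n$, and so is the number of steps if the step size is normalized. We obtain the test logits in closed form and use them to decide when grokking, the peak of the test loss and information bottleneck compression share a time scale. For a typical dense training set, width $k$ and output scale $k^\alpha$, they do so when $\alpha>7/6$ and fail to do so when $\alpha<7/6$. The compression takes place in the output layer, while the mutual information of the hidden layer stays asymptotically constant. With a constant step size the second phase is exponentially longer than necessary.

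## 1 Introduction

A network is said to grok when it fits its training set early and begins to predict unseen data only much later [2]. The standard examples are group multiplication tables with some of their entries hidden. They are simple enough that one can hope to calculate the delay, and to compare it with other late events in training.

Two such events are the second descent of the test loss [3] and the compression phase of the information bottleneck [4]. De Mello Koch and Ghosh [1] trained transformers on modular division and on $S_5$, using cross-entropy and no weight decay, and found that the time scales of the three phenomena agree. They proposed the mutual information between the input and a hidden layer as a progress measure, and suggested that ordinary training prolongs the second phase needlessly. Their evidence is numerical. Grokking was linked to double descent in [5]. Sakamoto and Sato [6] relate it to the information bottleneck through the contraction of within-class variance.

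Rigorous accounts of grokking include the limit of small weight decay [7, 8], XOR cluster data [9] and ridge regression [10]. For modular addition, Mohamadi et al. [11] show that two-layer networks with nearly maximal $\ell_\infty$ margin generalize from about $n^{5/3}$ entries. Further results on held-out entries of that table appear in [12]. For general groups, Tian [13] studies the local maxima of an effective energy, and He et al. [14] prove that neurons converge to irreducible representations when the *complete* table is used for training. We know of no earlier proof that gradient descent from a random initialization generalizes from a partial table of an arbitrary finite group.

In this paper we give such a proof, and use it to settle the proposals of [1] in one nonlinear model with all layers trained. The architecture is Huh's operator-valued factorization [15], without his regularizer. Matrix embeddings, and the idea that observed relations force unobserved ones, appear in [16]. The surfaces we use are van Kampen diagrams, which Gowers and Long [17] applied to partial multiplication tables. The output scale plays the role it has in lazy training [18, 19], and diagrammatic expansions of training appear in [20]. Our contribution is an expansion, with controlled errors, in which these surfaces determine the learning curves.

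Section 2 defines the time scales and Section 3 states the results. Section 4 contains the proofs. Section 5 discusses their meaning and their limits.

## 2 Time Scales and their definitions

Let $G$ be a group of order $n\ge2$. A *cell* $i=(a,b)\in G^2$ has the label $y_i=ab$. A nonempty set $\Omega$ of cells is used for training, and the other cells are test cells. Division of nonzero residues modulo a prime is included, after relabelling the second input.

The network outputs logits $F_{ic}$ for $c\in G$. The vocabulary contains one more token $\varnothing$, which is never a label and whose logit is fixed at $0$, like the reference class in multinomial logistic regression. The probabilities, losses and margins are

$$
s_{ic}=\frac{e^{F_{ic}}}{1+\sum_{c'\in G}e^{F_{ic'}}},\qquad L_i=-\log s_{iy_i},\qquad M_i=F_{iy_i}-\max\Big(0,\max_{c\ne y_i}F_{ic}\Big).
$$

A cell is *correct* if $M_i>0$. The times below refer to a finite run, whose length is fixed in Section 3.

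### 2.1 Grokking

The grokking time $N_{\rm G}$ is the last step at which some test cell is incorrect. It will depend on how much of the training set is needed to deduce a test cell from associativity.

To a triple $(a,b,c)$ associate a *triangle* with directed sides named $u_a,v_b,w_c$, where the path $u_av_b$ has the same endpoints as $w_c$. The triangle is *true* if $c=ab$. A *certificate* for a test cell $i$ is a 2-sphere made by gluing true triangles along equally named sides, respecting the directions. One triangle must be that of $i$. All others must come from training cells, with repetitions allowed.

The *depth* $d_i$ is the least number of training triangles in a certificate, or $\infty$ if there is none. A finite depth is odd, since a triangulated sphere has an even number of faces. We will see that $d_i\ge7$. The value $7$ is attained by the octahedron, which expresses the classical quadrangle criterion for group tables.

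### 2.2 Double Descent

As in [1], the relevant time is the peak that precedes the second descent. We let $N_{\rm D}$ be any step at which the mean test loss is maximal. Our network starts from zero logits, so its test loss has no first descent.

### 2.3 Information Bottleneck

Let $X$ be a uniformly random test cell and $Y$ its label. Following [21], we measure information through Gaussian noise. For the normalized output layer put

$$
T=f_X+\sigma Z,\qquad f_i=\frac{F_i}{\sqrt{1+|F_i|^2}}\in\mathbb R^n, \tag{1}
$$

with $Z$ standard normal and $\sigma>0$. Fix $0<\theta<H(X|Y)$. The compression time $N_{\rm I}$ is the last step at which $I(T;X)\ge H(X)-\theta$.

## 3 Analytic Results

### 3.1 Setup

The parameters are real $k\times k$ matrices $U_a,V_b,W_c$, with inner product $\langle P,Q\rangle=k^{-1}{\rm Tr}\,PQ^{\mathsf T}$. The hidden layer and the logits of the cell $i=(a,b)$ are

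$$
\Phi_i=U_aV_b,\qquad F_{ic}=A\,\langle\Phi_i,W_c\rangle,\qquad A=k^\alpha,\quad 1\le\alpha\le2 .
$$

Initially the $U_a$ and $V_b$ are independent Haar orthogonal matrices and $W_c=0$. The network is given no information about $G$ apart from the training set.

We run gradient descent on $\sum_{i\in\Omega}L_i$, for the above inner product, with step size $h_t/A^2$. Put $r_{ic}=\mathbf 1_{c=y_i}-s_{ic}$. Put $z_{ic}(t)=h_tr_{ic}(t)/A$ for $i\in\Omega$, and $z_{ic}=0$ otherwise. The updates are

$$
\delta U_a=\sum_{b,c}z_{abc}W_cV_b^{\mathsf T},\qquad \delta V_b=\sum_{a,c}z_{abc}U_a^{\mathsf T}W_c,\qquad \delta W_c=\sum_{a,b}z_{abc}U_aV_b. \tag{2}
$$

A step size rule is *admissible* if $0<h_tr_{iy_i}\le1$ for all $i\in\Omega$. Two examples are the *constant* rule $h_t=1$ and the *normalized* rule $h_t=1/\sum_{i\in\Omega}r_{iy_i}$. The second is a variant of the normalization known to accelerate linear classification [22].

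After $N$ steps define

$$
\rho_i=\sum_{t<N}h_tr_{iy_i}(t),\qquad m=\frac1{|\Omega|}\sum_{i\in\Omega}\rho_i,\qquad \gamma=\frac mA .
$$

We call $m$ the *clock*. It increases by at most $1$ per step, and for the normalized rule $m=N/|\Omega|$. The initialization enters through

$$
\xi_{ij}={\rm Tr}\,\Phi_i(0)\Phi_j(0)^{\mathsf T},\qquad \eta_{ic}=\sum_{j\in\Omega:\,y_j=c}\xi_{ij}.
$$

Fix an odd integer $\ell\ge7$. The *run* consists of the steps with $\gamma\le k^{-1/\ell}$. We write $\tilde O(B)$ for a quantity of absolute value at most $(n\log k)^{C}B$, where $C$ depends only on $\ell$.

### 3.2 Results

**Theorem 1 (learning curves).** *There is $C=C(\ell)$ such that the following holds for all $G$, $\Omega$, $\alpha$ and $k\ge n^C$, with probability at least $1-1/(n\log k)$. For every admissible rule and every step of the run:*

*(a) Every training cell has $M_i\ge m/2-2\log 2n$. Moreover,*
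$$\Big|m-\log\Big(1+\sum_{t<N}h_t\Big)\Big|\le\log 2n+\tilde O(mk^{-2/\ell}).$$

*(b) Every test cell has*
$$
F_{ic}=\frac mk\Big(\eta_{ic}+\tilde O(\gamma+k^{-1})\Big)+\mathbf 1_{c=y_i}\,\kappa_iA\gamma^{d_i}\Big(1+\tilde O(\gamma^2)\Big)+\tilde O(k^{-1}). \tag{3}
$$
*Here $\kappa_i$ depends only on $G,\Omega,i$, and $1/d_i!\le\kappa_i=\tilde O(1)$. The middle term is absent if $d_i>\ell$.*

*(c) For all cells, $\langle\Phi_i,\Phi_j\rangle=\delta_{ij}+\tilde O(\gamma+k^{-1})$.*

The first term of (3) is noise, produced by memorizing the training set at finite width. The second is the signal. The next two theorems describe their competition, and hold for both the constant and the normalized rule.

**Theorem 2 (every finite group is grokked).** *Fix an integer $q\ge2$ and take $\ell=4q+1$. There is $C=C(q)$ with the following property. Let $k\ge n^C$, and put each cell in $\Omega$ independently with probability $p$, where*
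$$
C(\log n)^{1/(4q-2)}\,n^{-(q-1)/(2q-1)}\le p\le 9/10 .
$$
*Then with probability $1-o(1)$ as $n\to\infty$, uniformly in $G$:*

*(a) All training cells are correct at every step of the run with $m\ge5\log2n$.*

*(b) The test accuracy is $o(1)$ throughout $k^{1/2}\le m\le Ak^{-1/5}$.*

*(c) At the last step of the run every test cell is correct, with loss at most $n\exp(-k^{1/\ell})$.*

*The normalized rule completes the run in at most $n^2A$ steps. The constant rule reaches (a) within $(2n)^7$ steps, but needs $\exp\big((1-o(1))Ak^{-1/5}\big)$ steps to leave the plateau (b).*

Thus $n^{3/2+1/(4q-2)}$ entries suffice, up to a logarithmic factor. For $q\ge3$ this exponent is below the $5/3$ that [11] obtains for cyclic groups in a different architecture.

For the last theorem we fix the table and let $k\to\infty$. We assume that all test cells have the same finite depth $d$, that every label occurs at least three times in $\Omega$, and that $H(X|Y)>0$. By Lemmas 2 and 5 below, a random $\Omega$ of any fixed density in $(0,1)$ satisfies these conditions with $d=7$, with probability tending to one as $n\to\infty$. Take $\ell=d+2$ and put

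$$
m_*=A\,k^{-1/(d-1)} .
$$

Let $m_{\rm G},m_{\rm D},m_{\rm I}$ be the clock values at $N_{\rm G},N_{\rm D},N_{\rm I}$.

**Theorem 3 (alignment of the time scales).** *Fix $\alpha$ and $\epsilon>0$. For every sufficiently small $\sigma$ there is $K$ such that, for all large $k$, the following hold with probability at least $1-\epsilon-2^{-|G^2\setminus\Omega|}$. The sign $\asymp$ means that the ratio lies in $[1/K,K]$.*

*(a) $m_{\rm G}\asymp m_*$.*

*(b) If $\alpha>d/(d-1)$, then also $m_{\rm D}\asymp m_{\rm I}\asymp m_*$. The mean test loss rises from $\log(n+1)$ to a peak $\asymp m_*/k\to\infty$ and then falls to $o(1)$. The information $I(T;X)$ rises from $0$ to at least $H(X)-\theta$ and then falls to at most $H(Y)+o(1)$. Each test cell that is incorrect when the clock reaches $k^{1/2}$ becomes correct at some $m_i\asymp m_*$, and its loss peaks at*
$$
m=\big(d^{-1/(d-1)}+o(1)\big)\,m_i. \tag{4}
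$$

*(c) If $\alpha<d/(d-1)$, then every test cell has $L_i=\log(1+ne^{-\kappa_iA\gamma^d})+o(1)$, uniformly along the run. So the test loss has no peak, and it descends on the scale $A^{1-1/d}\gg m_*$. At step $N_{\rm G}$ it is still $\log(n+1)+o(1)$, and $I(T;X)=o(1)$.*

*(d) For every $\alpha$ and every fixed noise level $\sigma'>0$, the hidden-layer information $I(\Phi_X+\sigma'Z;X)$ varies by $o(1)$ over the entire run. Here $Z$ is standard normal for $\langle\cdot,\cdot\rangle$.*

For $d=7$ the common time scale is $k^{\alpha-1/6}$, the critical exponent is $\alpha=7/6$, and the ratio in (4) is $7^{-1/6}\approx0.72$.

## 4 Two Phase Learning

We use two published results on Haar orthogonal matrices. Let $\mathbb F$ be the free group on the letters $u_a,v_b$. For $g\in\mathbb F$, let $\hat g$ be the matrix obtained by substituting $U_a(0)$ and $V_b(0)$ for the letters.

**Fact A** (Magee and Puder [23, §1.2]). For nontrivial words $g_1,\dots,g_r$, the moment $\mathbb E\prod_j{\rm Tr}\,\hat g_j$ has a finite limit as $k\to\infty$. If no $g_j$ is a proper power, the limit is the number of ways to split the words into pairs that are conjugate up to inversion.

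**Fact B** (Chatterjee and Meckes [24]). Let $U$ be Haar distributed on $O(k)$, and let $B_1,\dots,B_r$ be fixed and orthonormal for $\langle\cdot,\cdot\rangle$. Then $({\rm Tr}\,UB_j)_{j\le r}$ is within Wasserstein distance $O(r/k)$ of a standard normal vector.

Up to renaming letters, the number of words of length at most $\ell+3$ is bounded in terms of $\ell$. Fact A therefore bounds $\mathbb E({\rm Tr}\,\hat g)^2$ uniformly over the nontrivial ones. By Chebyshev's inequality and a union bound, with probability at least $1-1/(n\log k)$,

$$
{\rm Tr}\,\hat g=\tilde O(1)\qquad\text{for all }g\ne1\text{ of length at most }\ell+3. \tag{5}
$$

The proof of Theorem 1 is deterministic given (5). Since $k\ge n^C$ with $C$ large, any of the quantities $\tilde O(k^{-1/\ell})$ that occur can be taken as small as we wish.

### 4.1 Expansion in diagrams

A *tree on a side* is defined recursively. It is either the bare side, which is allowed only for $u_a$ and $v_b$, or a triangle $(a,b,c)$ containing that side, with $(a,b)\in\Omega$, together with trees $\tau_1,\tau_2$ on its other two sides. The *order* $|\tau|$ is the number of triangles. The word $g(\tau)\in\mathbb F$ is read along the outer boundary, from the tail of the original side to its head. A bare side has weight $Z_\tau=1$, and otherwise

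$$
Z_\tau(N)=\sum_{t<N}z_{abc}(t)\,Z_{\tau_1}(t)\,Z_{\tau_2}(t).
$$

Transposition inverts orthogonal matrices. Induction on $N$ in (2) therefore shows that each of $U_a,V_b,W_c$ equals the finite sum $\sum_\tau Z_\tau\,\hat g(\tau)$ over the trees on the corresponding side. The $z_{abc}(t)$ here are the actual values along the trajectory, so the identity is exact.

A *diagram* $D$ for $(a,b,c)$ is a triple of trees on $u_a,v_b,w_c$. We picture it as a triangulated polygon grown from the root triangle $(a,b,c)$. Its order $|D|$ is the sum of the three orders, and its weight $Z_D$ is the product of the three weights. Its word $g(D)$ is the boundary word, of length at most $|D|+3$. Then

$$
F_{abc}=\frac Ak\sum_D Z_D\,{\rm Tr}\,\hat g(D). \tag{6}
$$

By induction, trees on $w$-sides have odd order and the other trees have even order. So $|D|$ is odd. We call $D$ *true* if all its triangles other than the root are true.

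**Lemma 1.** *A true diagram for $(i,c)$ with trivial word exists only if $c=y_i$. If $i$ is a test cell, the least order of such a diagram is $d_i$.*

*Proof.* Consider the homomorphism $\mathbb F\to G$ with $u_a\mapsto a$ and $v_b\mapsto b$. By induction it sends the words of true trees on $u_a,v_b,w_c$ to $a,b,c$. It therefore sends $g(D)$ to $abc^{-1}$, which proves the first claim.

A word is trivial exactly when its letters can be matched with their inverses in a noncrossing way. Gluing the sides of a polygon in pairs, with opposite orientations, gives a sphere exactly when the pairing is noncrossing. Hence a true diagram with trivial word gives a certificate with $|D|$ training triangles.

Conversely, take a certificate. Its $w$-edges form a perfect matching of the dual graph. Extend this matching to a spanning tree, and cut the sphere along all edges that the tree does not cross. The result is a triangulated polygon with only $u$- and $v$-sides, so it is a true diagram rooted at the test triangle. Its sides are paired to form a sphere, so its word is trivial. ∎

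**Lemma 2.** *Every test cell has $d_i\ge7$.*

*Proof.* Take a smallest certificate, with $f$ faces and $v$ vertices. Two types of side alternate around each vertex, so all degrees are even.

At a vertex of degree two, two triangles share two sides. Any two of $a,b,ab$ determine the third, so these triangles come from the same cell, which must be a training cell. Removing both and gluing their third sides gives a smaller certificate. Thus all degrees are at least four, and $4v\le3f$. Euler's formula gives $v=2+f/2$, so $f\ge8$. ∎

We next bound the terms of (6). For $i\in\Omega$ and $c\in G\setminus\{y_i\}$ put $\mu_{ic}=\sum_{t<N}h_ts_{ic}(t)$, and let $\mu$ be the sum of all the $\mu_{ic}$. Put $\zeta_{ic}=\sum_{t<N}z_{ic}(t)$. Then $A\zeta_{ic}$ equals $\rho_i$ if $c=y_i$, and $-\mu_{ic}$ otherwise. Since $\sum_{c\ne y_i}s_{ic}\le r_{iy_i}$, we have

$$
\mu\le n^2m,\qquad S:=\sum_{t<N}\sum_{i,c}|z_{ic}(t)|\le2n^2\gamma\le\tfrac18 .
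$$

The weight $|Z_D|$ is at most the product of $|\zeta_{jc}|$ over the non-root triangles of $D$. There are at most $4^{\nu+2}$ shapes of diagrams of order $\nu$. So the diagrams of order $\nu$ have total absolute weight at most $4^{\nu+2}S^\nu$. Those that are not true have total absolute weight at most $\nu4^{\nu+2}S^{\nu-1}\mu/A$.

Let $P_i$ be the sum of $Z_D$ over the true diagrams for $(i,y_i)$ with trivial word and $3\le|D|\le\ell$. Then $P_i=\tilde O(\gamma^3)$.

**Lemma 3.** *For every cell $i$ and every $c\in G$,*
$$
F_{ic}=\frac Ak\sum_{j\in\Omega}\zeta_{jc}\,\xi_{ij}+\mathbf 1_{c=y_i}AP_i+\tilde O\Big(\gamma^2\mu+\frac{m\gamma}k\Big). \tag{7}
$$

*Proof.* The diagrams of order one give the first term. Among those of order $3$ to $\ell$, the true ones with trivial word give the second term, by Lemma 1. The true ones with nontrivial word give $\tilde O(A\gamma^3/k)$, by (5). The remaining ones give $\tilde O(\gamma^2\mu)$. For orders $\ell+2$ and higher we use $|{\rm Tr}\,\hat g|\le k$ and sum a geometric series. This gives $\tilde O(A\gamma^{\ell+2})$, which is $\tilde O(m\gamma/k)$ because $\gamma^\ell\le1/k$. ∎

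The same tree count gives $\|U_a-U_a(0)\|_{\rm op}=\tilde O(\gamma)$, and likewise for $V_b$. Together with (5), this proves Theorem 1(c).

### 4.2 The fitting phase

We now control the residuals, which depend nonlinearly on the parameters. For a training cell, $\xi_{ii}=k$ and $\xi_{ij}=\tilde O(1)$ for $j\ne i$. So (7) gives

$$
F_{ic}=A\zeta_{ic}+\tilde O(m/k+\gamma^2\mu)+\mathbf 1_{c=y_i}\tilde O(m\gamma^2). \tag{8}
$$

Both $m$ and $\mu$ are nondecreasing. The error bounds at step $N$ therefore also cover all earlier steps.

**Lemma 4.** *We have $\mu=\tilde O(1+m/k)$ and $\rho_i=m+\tilde O(1+m/k+m\gamma^2)$ for all $i\in\Omega$. Theorem 1(a) holds.*

*Proof.* We use the inequality $x\le e^x-1\le2x$ for $0\le x\le1$. It applies to the increments of $\rho_i$ and $\mu_{ic}$, by admissibility.

Let $B=\tilde O(m/k+\gamma^2\mu)$ bound the errors in (8) for $c\ne y_i$, at all steps up to $N$. For such $c$,

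$$
s_{ic}=e^{F_{ic}}s_{i\varnothing}\le e^{B-\mu_{ic}}\,r_{iy_i}.
$$

So one step increases $e^{\mu_{ic}}$ by at most $2e^Bh_tr_{iy_i}$. Summing over steps gives $\mu_{ic}\le B+\log(1+2\rho_i)$. Since $\rho_i\le n^2k^2$, it follows that $\mu=\tilde O(1+m/k+\gamma^2\mu)$. The last term can be absorbed on the left, which proves the first claim.

Next let $E=\tilde O(m/k+m\gamma^2)$ bound all the errors in (8) up to step $N$. Then $|F_{iy_i}-\rho_i|\le E$, and $F_{ic}\le E$ for $c\ne y_i$. Consequently

$$
\frac{e^{-\rho_i-E}}{n+1}\le s_{i\varnothing}\le r_{iy_i}\le n\,e^{2E-\rho_i}.
$$

So one step increases $e^{\rho_i}$ by an amount between $h_te^{-E}/(n+1)$ and $2ne^{2E}h_t$. Summing gives

$$
\Big|\rho_i-\log\Big(1+\sum_{t<N}h_t\Big)\Big|\le2E+\log2n .
$$

Averaging over $i$ gives the same bound for $m$, and hence $|\rho_i-m|\le4E+2\log2n$. Finally $M_i\ge\rho_i-2E\ge m-6E-2\log2n$, and $E=\tilde O(mk^{-2/\ell})\le m/12$. ∎

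In particular the constant rule does reach the end of the run, and along it $m=(1+o(1))\log(1+N)+O(\log n)$.

### 4.3 The second phase

We prove Theorem 1(b). Put $\varepsilon=(1+m/k+m\gamma^2)/A$. Define the tree factorial by $\tau!=1$ for a bare side and $\tau!=|\tau|\,\tau_1!\,\tau_2!$ otherwise. We claim that every true tree of order $1\le\nu\le\ell$ has

$$
Z_\tau=\frac{\gamma^\nu}{\tau!}+\tilde O(\varepsilon\gamma^{\nu-1}). \tag{9}
$$

Let the first triangle of $\tau$ come from the cell $j$, and put $\zeta(t)=\rho_j(t)/A$. By Lemma 4, $\zeta(t)=\gamma(t)+\tilde O(\varepsilon)$ for $t\le N$. Also $\zeta(t)\le n^2\gamma$, and the increments of $\zeta$ lie in $[0,1/A]$. This settles $\nu=1$. For $\nu\ge2$, induction gives

$$
Z_{\tau_1}(t)Z_{\tau_2}(t)=\frac{\zeta(t)^{\nu-1}}{\tau_1!\,\tau_2!}+\tilde O(\varepsilon\gamma^{\nu-2}).
$$

The Riemann sum $\sum_{t<N}(\zeta(t+1)-\zeta(t))\zeta(t)^{\nu-1}$ differs from $\zeta(N)^\nu/\nu$ by at most $\zeta(N)^{\nu-1}/A$. Since $1/A\le\varepsilon$, this proves (9).

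Let $i$ be a test cell. If $d_i>\ell$, then $P_i=0$ by Lemma 1. Otherwise put

$$
\kappa_i=\sum_D\ \prod_{\tau\in D}\frac1{\tau!},
$$

where the sum runs over the true diagrams for $(i,y_i)$ with trivial word and order $d_i$, and the product runs over the three trees of $D$. By Lemma 1 this sum is nonempty. *All its terms are positive*, and each is at least $1/d_i!$. There are $\tilde O(1)$ terms. The other diagrams in $P_i$ have order at least $d_i+2$. Hence (9) gives

$$
AP_i=\kappa_iA\gamma^{d_i}\big(1+\tilde O(\gamma^2)\big)+\tilde O\big(\gamma^{d_i-1}(1+m/k)\big).
$$

By Lemma 4 and (5), the first term of (7) equals

$$
\frac mk\eta_{ic}+\tilde O\Big(\frac{A\varepsilon+\mu}k\Big)=\frac mk\Big(\eta_{ic}+\tilde O(k^{-1}+\gamma^2)\Big)+\tilde O(k^{-1}).
$$

Since $A\ge k$, we have $\gamma^2\le m\gamma/k$. The remaining errors, namely $\gamma^2\mu$ and $\gamma^{d_i-1}(1+m/k)$, are therefore $\tilde O(m\gamma/k)$. This gives (3) and completes the proof of Theorem 1. ∎

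### 4.4 Connection to grokking dynamics

To prove Theorem 2 we first find certificates in a random training set.

**Lemma 5.** *If $p$ satisfies the lower bound in Theorem 2, then with probability $1-o(1)$ every test cell has depth at most $4q-1$.*

*Proof.* For $g\in G\setminus\{1\}$, call $(a'g,g^{-1}b')$ the *translate* of $(a',b')$. The two cells have the same label. Call a cell *good* if it and its translate both lie in $\Omega$. Let $(a,b)$ be a test cell whose translate lies in $\Omega$. Suppose that there is a path of $2q-1$ good cells

$$
(a_1,b_1),\ (a_2,b_1),\ (a_2,b_2),\ \dots,\ (a_q,b_q),\qquad a_1=a,\quad b_q=b .
$$

Together with $(a,b)$, their triangles fit around a common vertex and form a disc bounded by $2q$ $w$-sides. The translates form a second disc with the same boundary. Gluing the two discs gives a certificate with $4q-1$ training triangles.

Except with probability $n^2(1-p)^{n-1}=o(1)$, every cell has some translate in $\Omega$. It remains to find a path for every triple $(a,b,g)$.

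Take alternate elements on each cycle of right multiplication by $g$. This gives a set $B\ni a$ with $B\cap Bg=\emptyset$ and $|B|\ge n/3$. The cells with row in $B$ are then good independently, each with probability $p^2$. Choose $q-1$ disjoint sets of rows in $B\setminus\{a\}$ and $q-1$ disjoint sets of columns in $G\setminus\{b\}$, all of size $n'=\lfloor n/4q\rfloor$. Explore these sets from $R_0=\{a\}$, alternating between columns and rows. Let $R_j$ be the part of the $j$th set reached through good cells.

Given the earlier stages, $|R_{j+1}|$ is binomial with mean at least $(n'/2)\min(1,p^2|R_j|)$. Note that $np^2\ge n^{1/(2q-1)}$. By Chernoff's bound, except with probability $2q\,e^{-n'p^2/16}$,

$$
|R_j|\ge\min\big(n'/4,\ (n'p^2/4)^j\big)\qquad(1\le j\le2q-2).
$$

The column $b$ is then missed with probability at most $\exp(-p^2|R_{2q-2}|)$. This is at most $n^{-5}$, because $p^{4q-2}n^{2q-2}\ge C\log n$ with $C$ large. A union bound over $(a,b,g)$ finishes the proof. ∎

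*Proof of Theorem 2.* Part (a) and the step counts follow from Theorem 1(a) and the identity $m=N/|\Omega|$ for the normalized rule.

At the last step, $\frac12k^{-1/\ell}\le\gamma\le k^{-1/\ell}$. By Lemma 5, $d_i\le\ell-2$. The signal in (3) is thus at least $c_\ell Ak^{-1+2/\ell}$, for some $c_\ell>0$. The other terms are $\tilde O(Ak^{-1-1/\ell})$. Hence $M_i\ge k^{1/\ell}$, and (c) follows from $L_i\le ne^{-M_i}$.

On the plateau (b), equation (3) and Lemma 2 give $(k/m)F_{ic}=\eta_{ic}+\tilde O(k^{-1/5})$. So a test cell can be correct at some step of the plateau only if

$$
\eta_{iy_i}\ge\max_c\eta_{ic}-1. \tag{10}
$$

Let $n_c$ be the number of training cells with label $c$. With probability $1-o(1)$, all $n_c$ lie in $[np/2,2np]$ and every row contains at least $n/20$ test cells. Fix such an $\Omega$ and a test cell $i=(a,b)$. Let $J$ be the set of labels of the test cells in row $a$. For $c\in J$,

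$$
\eta_{ic}={\rm Tr}\,U_a(0)B_c,\qquad B_c=V_b(0)\sum_{j\in\Omega:\,y_j=c}\Phi_j(0)^{\mathsf T},
$$

and the $B_c$ are independent of $U_a(0)$. Apply (5) to the words that do not contain $u_a$. This gives $\langle B_c,B_{c'}\rangle=n_c\delta_{cc'}+\tilde O(1/k)$ with probability $1-o(1)$.

Orthonormalize the $B_c$ and apply Fact B conditionally on them. It shows that $(\eta_{ic})_{c\in J}$ is within Wasserstein distance $o(1)$ of independent $N(0,n_c)$ variables. There are at least $n/20$ of these variables, and their variances agree within a factor of four. So (10) has probability $o(1)$, uniformly in $i$. Markov's inequality, applied to the fraction of test cells satisfying (10), gives (b). ∎

### 4.5 Comparing the three time scales

*Proof of Theorem 3.* We first find the limiting law of the noise. For a test cell $i=(a,b)$ and a training cell $j=(a',b')$, the variable $\xi_{ij}$ is the trace of the word $u_av_bv_{b'}^{-1}u_{a'}^{-1}$. Its cyclic reduction is nonempty and has distinct letters, so it is not a proper power. By Fact A and the method of moments, the $\xi_{ij}$ converge jointly to standard normal variables. These are independent, except that words conjugate up to inversion give the same variable.

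If $a\ne a'$ and $b\ne b'$, the class of the word determines $\{i,j\}$, by grouping the letters of equal sign. Such a $\xi_{ij}$ enters $\eta_{iy_j}$ and no other component of $\eta$. Every $\eta_{ic}$ contains a term of this kind, because $n_c\ge3$. Hence the limiting law of $\eta$ has a density. The components $\eta_{iy_i}$ contain only terms of this kind, so in the limit they are independent and centred.

Define

$$
\Delta_i=\max\Big(0,\max_{c\ne y_i}\eta_{ic}\Big)-\eta_{iy_i}.
$$

The limiting probability that no $\Delta_i$ is positive is at most $2^{-|G^2\setminus\Omega|}$. So there is $\delta>0$ such that, with the probability stated in the theorem, (5) holds and:

- $\delta\le|\eta_{ic}|\le1/\delta$ and $|\Delta_i|\ge\delta$ for all test cells $i$ and all $c$;
- the unit vectors $\eta_i/|\eta_i|$ are at mutual distances at least $\delta$;
- some $\Delta_i$ is positive.

We work on this event. Put $x=m/m_*$, so that $k\gamma^{d-1}=x^{d-1}$. At the end of the run $x\to\infty$. Uniformly for $m\ge k^{1/2}$, equation (3) becomes

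$$
\frac kmF_i=\eta_i+(1+o(1))\,\kappa_ix^{d-1}e_{y_i}+o(1), \tag{11}
$$

where $e_y$ is a coordinate vector. Therefore

$$
\frac kmM_i=(1+o(1))\,\kappa_ix^{d-1}-\Delta_i+o(1). \tag{12}
$$

*Part (a).* In this range of $m$, a cell with $\Delta_i<0$ is always correct. A cell with $\Delta_i>0$ changes from incorrect to correct at $x=(1+o(1))x_i$, where $x_i=(\Delta_i/\kappa_i)^{1/(d-1)}$. So $m_{\rm G}=(1+o(1))\,m_*\max_ix_i$.

*Part (b).* Here $m_*/k\to\infty$. We have $(-M_i)_+\le L_i\le(-M_i)_++\log(n+1)$. Hence, uniformly along the run,

$$
\frac k{m_*}L_i=\big(\Delta_ix-\kappa_ix^d\big)_++o(1).
$$

For $m\ge k^{1/2}$ this follows from (12), and for smaller $m$ both sides are $o(1)$ by (3). If $\Delta_i>0$, the limiting function has a unique maximum at $x=d^{-1/(d-1)}x_i$. This proves (4).

The mean of the limiting functions is $O(x)$ near zero and vanishes for $x\ge\max_ix_i$. Its maximum is bounded above and below by positive constants depending on $\delta$. This gives $m_{\rm D}\asymp m_*$ and the height of the peak. At the end of the run $M_i\to\infty$, so the loss is $o(1)$.

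Initially $F=0$, so $I(T;X)=0$. When $x$ is bounded below, $|F_i|\to\infty$, and by (11) the vector $f_i$ is within $o(1)$ of the direction of $\eta_i+\kappa_ix^{d-1}e_{y_i}$. At $x=1/K$, with $K$ large, the $f_i$ are therefore $\delta/2$-separated. Nearest-neighbour decoding and Fano's inequality give $I(T;X)\ge H(X)-\theta$, provided $\sigma$ is small in terms of $\delta$ and $\theta$.

For $x\ge K$ we have $|f_i-e_{y_i}|=O(x^{1-d})+o(1)$. Since $Y$ is a function of $X$, comparison with the law $N(e_Y,\sigma^2I)$ gives

$$
I(T;X)=I(T;Y)+I(T;X|Y)\le H(Y)+\frac{\mathbb E|f_X-e_Y|^2}{2\sigma^2}\le H(Y)+O\big(\sigma^{-2}x^{2-2d}\big)+o(1).
$$

For large $K$ this is below $H(X)-\theta$, because $\theta<H(X)-H(Y)$. Thus $m_{\rm I}\asymp m_*$, and the final value is at most $H(Y)+o(1)$.

*Part (c).* Put $\lambda=A\gamma^d$. Then $m/k=\lambda^{1/d}A^{1-1/d}/k$, and now $A^{1-1/d}/k\to0$. By (3), $F_i=\kappa_i\lambda\,e_{y_i}+o(1+\lambda)$ uniformly along the run, which gives the formula for $L_i$. We have $\lambda=1$ at $m=A^{1-1/d}$, and this value lies within the run. At $m\asymp m_*$ we have $\lambda\to0$. There $F_i\to0$, so $L_i\to\log(n+1)$ and $I(T;X)\to0$.

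*Part (d).* The information carried by finitely many vectors through isotropic Gaussian noise is a continuous function of their Gram matrix. By Theorem 1(c), that matrix tends to the identity uniformly along the run. ∎

## 5 Discussion

We have shown that learning in this network has two phases, and have computed the length of each. The training set is fitted by the time the clock reaches $O(\log n)$. Generalization waits until the clock reaches $Ak^{-1/(d-1)}$, when the contribution of the smallest certificates overtakes the noise left by memorization. Training the embeddings is essential for this. If they were frozen, only the diagrams of order one would remain.

The results support the picture of [1] in two respects and qualify it in two others.

- **The alignment is real.** Above the critical output scale, the rise in test accuracy, the peak of the test loss and the compression of the output all come from the crossover in (11). The agreement is up to constant factors in the clock, which for a constant step size is essentially $\log N$.
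- **The second phase can be shortened.** Normalizing the step size produces the same curves, as functions of the clock, in exponentially fewer steps.
- **The alignment is not automatic.** It fails below the critical output scale. Even above that scale, the common time is far later than the time at which the training accuracy becomes perfect.
- **Hidden-layer information need not measure progress.** Here it stays asymptotically constant while the test accuracy climbs to one. This complements the evidence of Saxe et al. [25] that compression is not necessary for generalization.

The scope of the theorems is limited. They concern a bilinear hidden layer with orthogonal initialization, and say nothing directly about the transformers used in [1]. The reference token is needed in Lemma 4, and we have not proved the results for a softmax without it. The width is a large power of $n$ that we have not optimized, and we do not follow training beyond the end of the run.

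The sample size also remains above the information-theoretic threshold, which is of order $n\log n$ [26]. Huh [27] has asked whether the minimizer of a flatness-regularized version of this model attains that order, and our results leave his question open. It would be interesting to know whether unregularized gradient descent can get below $n^{3/2}$ once the embeddings have moved far from their initial values.
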